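# Existence of weakly admissible filtrations with prescribed vector bundle

Claude

*Autonomous unpublished manuscript*

## 0 – Statement of the results

Let $F$ be a finite extension of $\mathbf Q_p$ with uniformizer $\pi$, and let $k$ be an algebraically closed extension of its residue field. Let $L$ be the complete unramified extension of $F$ with residue field $k$, and $\sigma$ its Frobenius. Fix algebraic closures $\bar F\subset\bar L$, and let $C$ be the completion of $\bar L$. For $a\in\mathbf Q^d$ put $a(r)=a_1+\dots+a_r$ and $a^*=(-a_d,\dots,-a_1)$. We write $a\le a'$ if $a(r)\le a'(r)$ for all $r$, with equality for $r=d$.

Let $D$ be an isocrystal of dimension $d$ over $L$, with Newton vector $\nu\in(\mathbf Q^d)_+$. A filtration of $D\otimes C$ is *weakly admissible* if $t_H(D_1)\le t_N(D_1)$ for every subisocrystal $D_1$, with equality for $D_1=D$. Fontaine and Rapoport [FR] proved that there is such a filtration of type $\mu\in(\mathbf Z^d)_+$ if and only if $\nu\le\mu$. We refine their theorem by prescribing a second invariant, a vector bundle.

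Put $O=B_{\rm dR}^+\supset\bar L$ and $K=B_{\rm dR}$, and let $t$ be a uniformizer. The ring $O$ is the completed local ring of the Fargues–Fontaine curve $X$ at a point $\infty$. The isocrystal $D$ defines a vector bundle $\mathcal E(D)$ on $X$, of degree $-\nu(d)$, and every vector bundle is of this form [FF].

A lattice $\Xi\subset D\otimes K$ is *of type $\mu$* if it is spanned by the $t^{-\mu_i}f_i$ for a basis $(f_i)$ of $D\otimes O$. The images of the $t^n\Xi\cap(D\otimes O)$ then form a filtration of type $\mu$ on $D\otimes C$. This is the *Hodge filtration* of $\Xi$, and we call $\Xi$ a *lift* of it. For minuscule $\mu$ the lift is unique.

Modifying $\mathcal E(D)$ at $\infty$ by $\Xi$ gives a bundle $\mathcal E(D,\Xi)$. The lattice $\Xi$ is *weakly admissible* if this bundle has degree $0$ and every subisocrystal generates a subbundle of degree $\le0$. This holds if its Hodge filtration is weakly admissible.

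A weakly admissible filtration defined over $\bar L$ has a canonical lift, whose bundle is trivial [CF], [FF]. Over $C$ other bundles occur [Ha]. We determine all of them.

Call $\lambda\in\mathbf Z^d$ *subordinate to $\nu$* if $r\mapsto\nu(r)$ is the least concave majorant of $r\mapsto\lambda(r)$. To each rearrangement $\xi$ of $\mu$ we attach a finite set $\Omega(\xi)\subset\mathbf Z^d$. We put $\Omega(\mu)=\{\mu\}$. If $\xi_i>\xi_{i+1}$ and $\xi'$ is obtained by exchanging these two entries, we put
$$\Omega(\xi')=\{\eta-j(e_i-e_{i+1})\ ;\ \eta\in\Omega(\xi),\ 0\le j\le\eta_i-\eta_{i+1}\}.\tag{0.1}$$
This is independent of the choices (Lemma 2.1).

**Theorem 1.** *Let $D,D'$ be isocrystals of dimension $d$ with Newton vectors $\nu,\nu'$, and let $\mu\in(\mathbf Z^d)_+$ with $\mu(d)=\nu(d)$. There is a weakly admissible filtration of type $\mu$ on $D\otimes C$ having a lift $\Xi$ with $\mathcal E(D,\Xi)\simeq\mathcal E(D')$ if and only if there exist $\lambda,\lambda'$ subordinate to $\nu,\nu'$, a rearrangement $\xi$ of $\mu$, a vector $\eta\in\Omega(\xi)$ and a permutation $\tau$ such that:*

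*(i) for every inversion $i<j$, $\tau(i)>\tau(j)$, one has $\nu_i>\nu_j$ and $\nu'_{\tau(i)}<\nu'_{\tau(j)}$;*

*(ii) $(\lambda'_{\tau(i)})_i-\lambda+\eta$ is a non-negative integral combination of the $e_i-e_j$, where $i<j$ runs over the inversions of $\tau$;*

*(iii) $\xi(r)\ge\nu(r)$ whenever $\lambda(r)=\nu(r)$.*

*If one asks only that $\Xi$ be weakly admissible, the criterion is the same with $\eta(r)$ in place of $\xi(r)$ in (iii).*

For trivial $D'$ this is the condition $\nu\le\mu$. Indeed, (iii) implies it, and conversely one takes $\tau=1$, $\xi=\eta=\mu$ and $\lambda'=\lambda-\mu$. In a large range a similar inequality suffices. A *break* of $a\in(\mathbf Q^d)_+$ is an index $r$ with $a_r>a_{r+1}$.

**Theorem 2.** *In the situation of Theorem 1, suppose that $\nu+\nu'^*\le\mu$, with strict inequality at every break of $\nu'^*$ which is not a break of $\nu$. Then $\mathcal E(D')$ arises from a lift of a weakly admissible filtration of type $\mu$. If $D$ is isoclinic, this condition is necessary, even for $\mathcal E(D')$ to arise from a weakly admissible lattice.*

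If $D$ is not isoclinic, the condition need not be necessary, and the two notions of weak admissibility can lead to different bundles (§3).

Now let $G$ be a quasi-split connected reductive group over $F$, with a Borel pair $T\subset B$. Let $\Delta$ be the set of absolute simple roots, $W$ the absolute Weyl group and $\Gamma={\rm Gal}(\bar F/F)$. Put $\Lambda=X_*(T)$, and let $\mathfrak A_+$ be the dominant cone in $\mathfrak A=\Lambda_{\mathbf Q}^\Gamma$. For $x$ in $\Lambda$ or $\Lambda_\Gamma$, let $\bar x\in\mathfrak A$ be its Galois average. Put $x^*=-w_0x$. For $\alpha\in\Delta$, let $\omega_\alpha$ be the sum of the fundamental weights indexed by the orbit $\Gamma\alpha$.

Fix a dominant $\mu\in\Lambda$. For $\xi\in W\mu$, define $\Omega(\xi)$ as in (0.1): $\Omega(\mu)=\{\mu\}$, and if $\alpha\in\Delta$ and $\langle\alpha,\xi\rangle>0$, then
$$\Omega(s_\alpha\xi)=\{\eta-j\alpha^\vee\ ;\ \eta\in\Omega(\xi),\ 0\le j\le\langle\alpha,\eta\rangle\}.$$
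Let ${\rm Fil}_\xi$ be the filtration defined by the cocharacter $\xi$. A *lattice of type $\mu$* is a coset $x=gt^{-\mu}G(O)$ with $g\in G(O)$. Its Hodge filtration is $\bar g\,{\rm Fil}_\mu$, where $\bar g\in G(C)$ is the reduction of $g$.

An element $b\in G(L)$ defines a $G$-bundle $\mathcal E_b$ on $X$, and $x$ defines a modification $\mathcal E_b[x]$. Let $V$ be a representation of $G$ over $F$, and $\ell=Le$ a subisocrystal of rank one of $(V\otimes L,b\sigma)$. For a filtration, $t_H(\ell)$ has its usual meaning. For a lattice $x=yG(O)$, we put $t_H(\ell)={\rm val}_t(y^{-1}e)$.

For a cocharacter $v$, let $\min_V(v)$ be its smallest weight on $V$. A filtration or lattice is *bounded by* $v\in\mathfrak A_+$ if
$$t_N(\ell)-t_H(\ell)\ \ge\ \min\nolimits_V(v)\quad\text{for all }(V,\ell).\tag{0.2}$$
Taking exterior powers and duals shows that for $v=0$ this is weak admissibility in every representation. In general, (0.2) bounds the Harder–Narasimhan polygon. It forces $\nu_b-\bar\mu-v$ to lie in the span of the coroots.

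Let $\nu\in\mathfrak A_+$ be the Newton point of $b$, and $M$ its centralizer. By [K], $b$ is $\sigma$-conjugate to a basic element of $M(L)$ with Newton point $\nu$, and this defines a class $\kappa_M(b)\in\pi_1(M)_\Gamma$. For a lift $\lambda\in\Lambda_\Gamma$ of this class, write
$$\nu-\bar\lambda=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee,\qquad\text{so that }c_\alpha=0\text{ for }\alpha\notin\Delta_M.\tag{0.3}$$
We call $\lambda$ *subordinate to $b$* if all $c_\alpha\ge0$. Its *contact set* is $\{\alpha\ ;\ c_\alpha=0\}$.

Let $b'$ be a second element, with invariants $\nu',M'$. Put ${\rm Inv}(w)=\{\beta>0\ ;\ w^{-1}\beta<0\}$. A *datum* for $(b,b',\mu)$ consists of

- an element $w\in W^\Gamma$ of minimal length in $W_MwW_{M'}$,
- elements $\lambda,\lambda'$ subordinate to $b,b'$,
- elements $\xi\in W\mu$ and $\eta\in\Omega(\xi)$,

such that
$$w\lambda'-\lambda+\eta\ \in\sum_{\beta\in{\rm Inv}(w)}\mathbf N\beta^\vee\qquad\text{in }\Lambda_\Gamma.\tag{0.4}$$

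**Theorem 3.** *Let $b,b'\in G(L)$, and let $v\in\mathfrak A_+$ be such that $\nu-\bar\mu-v$ lies in the span of the coroots. There is a lattice $x$ of type $\mu$ with $\mathcal E_b[x]\simeq\mathcal E_{b'}$ whose Hodge filtration is bounded by $v$ if and only if there is a datum with*
$$\langle\omega_\alpha,\nu-\xi\rangle\le\langle\omega_\alpha,v\rangle\quad\text{for all }\alpha\text{ in the contact set of }\lambda.\tag{0.5}$$
*If one asks that $x$ itself be bounded by $v$, the criterion is the same with $\eta$ in place of $\xi$ in (0.5).*

The closest earlier result is due to Viehmann ([V], Thm. 1.3; see also [NV]). She proved Chen's conjecture that, for *basic* $b$ and *minuscule* $\mu$, a non-empty Newton stratum meets the weakly admissible locus exactly when it is Hodge–Newton indecomposable. For such $b$ this is the condition of Theorem 2.

For non-basic $b$, the question whether *some* non-trivial bundle arises from a weakly admissible point is treated by Chen [Ch2] for minuscule $\mu$, and in [X] for general $\mu$. Hong [Ho], using [CT], gives an inductive test for the occurrence of $\mathcal E_{b'}$ when $G=GL_d$ and $\mu$ is minuscule, without regard to weak admissibility. Theorem 3 with $v=0$ says which strata meet the weakly admissible locus, with no restriction on $b$, $b'$ or $\mu$.

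The use of Weil-generic points comes from [FR]. Here such a point must be found inside a Newton stratum, which is not an algebraic variety. The monodromy argument in Lemma 2.4 is in the spirit of Chen [Ch1]. Parabolic reductions are produced by modifications in [V], and the third step of Proposition 2.7 uses a device of [CT].

## 1 – Proofs of Theorems 1 and 2

In this section we assume Theorem 3.

Let $w\in W^\Gamma$. It is minimal in $W_MwW_{M'}$ exactly when
$${\rm Inv}(w)=\{\beta\ ;\ \langle\beta,\nu\rangle>0>\langle\beta,w\nu'\rangle\}.\tag{1.1}$$
In that case $w\nu'$ is $M$-dominant and $w^{-1}\nu$ is $M'$-dominant. Moreover, $H=M\cap wM'w^{-1}$ is a standard Levi subgroup, with $\Delta_H=\Delta_M\cap w\Delta_{M'}$.

**Lemma 1.1.** *Suppose that $(w,\lambda,\lambda',\xi,\eta)$ satisfies the conditions for a datum, except perhaps the sign conditions on the coefficients (0.3) of $\lambda$ at $\Delta_H$ and of $\lambda'$ at $w^{-1}\Delta_H$. Then there is a datum with the same $w,\xi,\eta$ and with contact set $\{\alpha\notin\Delta_H\ ;\ c_\alpha=0\}$.*

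**Proof.** Subtract the same large multiple of $\sum_{\alpha\in\Delta_H}\alpha^\vee$ from $\lambda$ and from $w\lambda'$. ∎

**Proof of Theorem 1.** Take $G=GL_d$, $v=0$ and $\tau=w^{-1}$. Then (i), (ii), (iii) are (1.1), (0.4), (0.5). Condition (0.2) implies weak admissibility. Conversely, the proof of necessity in §2 uses (0.2) only for lines $\bigwedge^rD_1\subset\bigwedge^rD$, where $D_1$ is a subisocrystal of dimension $r$. ∎

Theorem 2 is the case $G=GL_d$ of the next proposition. Let $\Delta^*$ be the set of simple roots vanishing on $\nu'^*$, and let $\mu^\natural$ be the class of $\mu$ in $\pi_1(G)_\Gamma$.

**Proposition 1.2.** *Suppose that $\kappa(b)-\kappa(b')=\mu^\natural$ and that $\nu-\bar\mu$ lies in the span of the coroots. Suppose also that $\bar\mu-\nu-\nu'^*$ is a combination of simple coroots with coefficients $\ge0$, and $>0$ on $\Delta_M\smallsetminus\Delta^*$. Then $\mathcal E_{b'}$ arises from a lattice of type $\mu$ with weakly admissible Hodge filtration. If $b$ is basic, these conditions are necessary for $\mathcal E_{b'}$ to arise from a weakly admissible lattice.*

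**Proof.** Let $w_M$ be the longest element of $W_M$, and let $w$ be the minimal element of $W_Mw_0W_{M'}$. Since $w\nu'$ is $M$-dominant, we have $w_Mw\nu'=-\nu'^*$. Hence $\Delta_H=-w_M(\Delta_M\cap\Delta^*)$.

Choose lifts $\lambda_0,\lambda_0'$ of $\kappa_M(b),\kappa_{M'}(b')$. By the hypothesis on $\kappa$,
$$w_Mw\lambda'_0-w_M\lambda_0+\mu=\delta_1+\delta_2+\delta_3,$$
where the $\delta_i$ are integral combinations of the simple coroots indexed by $\Delta_M$, by $\Delta^*\smallsetminus\Delta_M$ and by $\Delta\smallsetminus(\Delta_M\cup\Delta^*)$ respectively. Put
$$\lambda=\lambda_0+w_M\delta_1,\qquad\lambda'=\lambda'_0-w^{-1}w_M\delta_2,\qquad\xi=\eta=w_M\mu.$$
Then $\lambda,\lambda'$ lift the same classes as before, and $w\lambda'-\lambda+\eta=w_M\delta_3$. Moreover,
$$\bar\mu-\nu-\nu'^*=w_M(\bar\lambda-\nu)+w_Mw(\nu'-\bar\lambda')+\bar\delta_3 .$$
The first two terms on the right are supported on $\Delta_M$ and on $\Delta^*$ respectively. We compare coefficients.

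- Outside $\Delta_M\cup\Delta^*$ we find $\delta_3\ge0$. For such $\alpha$, the root $w_M\alpha$ lies in ${\rm Inv}(w)$ by (1.1). This gives (0.4).
- On $\Delta_M\smallsetminus\Delta^*$ we find that $\nu-\bar\lambda$ has coefficients $>0$ on $\Delta_M\smallsetminus\Delta_H$.
- For $\alpha\in\Delta^*\smallsetminus\Delta_M$, the root $w_M\alpha$ is positive and vanishes on $w\nu'$, so $w^{-1}w_M\alpha>0$. Hence $\nu'-\bar\lambda'$ has coefficients $\ge0$ outside $w^{-1}\Delta_H$.

Lemma 1.1 now gives a datum with contact set $\Delta\smallsetminus\Delta_M$. For $\alpha$ in this set,
$$\langle\omega_\alpha,\nu-\xi\rangle=\langle\omega_\alpha,\nu-\bar\mu\rangle\le-\langle\omega_\alpha,\nu'^*\rangle\le0 .$$

Conversely, let $b$ be basic. The first two conditions are clearly necessary. A datum has $w=1$ and $\lambda'=\lambda-\eta$. For $\alpha\notin\Delta_{M'}$ we get $\langle\omega_\alpha,\lambda-\eta\rangle=\langle\omega_\alpha,\nu'\rangle>0$. By the criterion for lattices, $\alpha$ is not in the contact set. Therefore
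$$\langle\omega_\alpha,\nu'\rangle<\langle\omega_\alpha,\nu-\eta\rangle\le\langle\omega_\alpha,\bar\mu^*\rangle .$$
Since $\bar\mu^*-\nu'$ is $M'$-dominant, the weak inequality follows for $\alpha\in\Delta_{M'}$ as well. It remains to apply the involution $*$. ∎

## 2 – Proof of Theorem 3

Let $B^-=TU^-$ be the Borel subgroup opposite to $B$. From now on a *standard* parabolic subgroup is one containing $B^-$.

Let $\mathcal E$ be a bundle under a linear group $R$, trivialized over the completed local ring $O_y$ at a closed point $y$. Let $K_y$ be the fraction field of $O_y$. For $g\in R(K_y)$, let $\mathcal E[g]$ be the bundle which equals $\mathcal E$ away from $y$ and whose sections over $O_y$ are $gR(O_y)$. We use the following facts.

**(A)** The map $b\mapsto\mathcal E_b$ is a bijection from $B(G)$ to the isomorphism classes of $G$-bundles. Basic classes correspond to semistable bundles, which are therefore classified by $\kappa\in\pi_1(G)_\Gamma$ ([Fa], [K]). If $g\in G(O_y)t^\zeta G(O_y)$, then $\kappa(\mathcal E[g])=\kappa(\mathcal E)+\zeta^\natural$ ([CS], Lemma 3.5.5; [V], §3.1). Every closed point of $X$ has a complete algebraically closed residue field and can play the role of $\infty$ [FF].

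**(B)** Let $R=R_0\ltimes U$ with $U$ unipotent. Since $X\smallsetminus\{y\}$ is affine, any isomorphism between the $R_0$-quotients of two $R$-bundles lifts over $X\smallsetminus\{y\}$. So one bundle is a modification of the other by an element of $U(K_y)$.

**(C)** A vector bundle with Harder–Narasimhan slopes $\ge0$ has $H^1=0$ [FF]. Let $P=MN$ be standard, and let $b\in M(L)$ be basic, with dominant Newton point of centralizer $M$. Then ${\rm Lie}\,N$ has Newton slopes $<0$, so every torsor under the twist of $N$ by $\mathcal E_b$ is trivial. Thus every $P$-bundle with $M$-quotient $\mathcal E_b$ is split.

**(D)** Consider a weakly admissible filtration defined over a finite extension $L'$ of $L$. Its canonical lift gives a trivial bundle, whose global sections form the associated crystalline representation of ${\rm Gal}(\bar L/L')$. The subrepresentations correspond to the subisocrystals with $t_H=t_N$ ([CF]; [FF], ch. 10; for $F\ne\mathbf Q_p$ see [FR], Remark 3, and [KR], §3.3).

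**(E)** Every class in $B(G)$ has a *decent* representative $b$, that is, one with $(b\sigma)^s=(s\nu_b)(\pi)\sigma^s$ for some $s>0$. Then $b$, its automorphisms and all subisocrystals of the $V\otimes L$ are defined over the unramified extension of degree $s$ of $F$ ([K]; [RZ], ch. 1).

A $C$-point of an irreducible $\bar F$-variety $Y$ is *Weil-generic* over a field $K_0$, with $\bar F\subset K_0\subset C$, if it generates an extension of $K_0$ of transcendence degree $\dim Y$. By default $K_0=\bar F$. Since $L$ has infinite transcendence degree over $F$, such points exist in $Y(\bar L)$ whenever $K_0$ is finitely generated over $\bar F$.

The first lemma is local. In it, $O$ may be any complete discrete valuation ring containing $\bar F$ with algebraically closed residue field. For $x\in G(K)/G(O)$ and $w\in W$, define $\eta_w(x)\in\Lambda$ by
$$x\subset wU^-(K)w^{-1}\,t^{-\eta_w(x)}G(O),$$
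and put $\eta(x)=\eta_1(x)$. If $x$ has type $\mu$, let $\xi(x)\in W\mu$ be such that its Hodge filtration lies in the cell $B^-{\rm Fil}_{\xi(x)}$. Write $\xi'\succeq\xi$ if the cell of $\xi$ lies in the closure of that of $\xi'$. Then $\xi'-\xi$ is a sum of positive coroots.

**Lemma 2.1.** *(i) One has $\eta(x)-\eta_w(x)\in\sum_{\beta\in{\rm Inv}(w)}\mathbf N\beta^\vee$.*

*(ii) $\Omega(\xi)$ is the set of $\eta(x)$ for $x$ of type $\mu$ with $\xi(x)\succeq\xi$.*

**Proof.** These facts are familiar (compare [A] and [GL]). Both rest on the following identity, which is checked in $SL_2$:
$$u_{-\beta}(t^{-n})\,G(O)=u_\beta(\pm t^n)\,t^{n\beta^\vee}G(O)\qquad(n\ge0).\tag{2.1}$$
Applying it along a reduced expression of $w$ gives (i).

For (ii), let $Z_\xi=\{x\ ;\ \xi(x)\succeq\xi\}$. This set is defined by an open condition on the Hodge filtration. We have $Z_\mu=U^-(O)t^{-\mu}G(O)$, which settles the case $\xi=\mu$.

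Let $\alpha\in\Delta$ with $\langle\alpha,\xi\rangle>0$, and let $P_\alpha=M_\alpha N_\alpha\supset B^-$ be the corresponding minimal parabolic subgroup over $\bar F$. The lifting property of the Bruhat order gives $Z_{s_\alpha\xi}=P_\alpha(O)Z_\xi$. For $x\in Z_\xi$, write $x\subset N_\alpha(K)M_\alpha(O)t^{-\zeta}G(O)$ with $\langle\alpha,\zeta\rangle\ge0$. By (2.1), the values of $\eta$ on $P_\alpha(O)x$ are exactly the $\zeta-j\alpha^\vee$ with $0\le j\le\langle\alpha,\zeta\rangle$.

This string contains the one starting at $\eta(x)$. Moreover, $\eta(hx)=\zeta$ for all $h\in M_\alpha(O)$ with reduction in a dense open set, so $\zeta\in\eta(Z_\xi)$. Hence the sets $\eta(Z_\xi)$ satisfy the recursion defining $\Omega(\xi)$. ∎

**Lemma 2.2.** *Let $R$ be a standard parabolic subgroup, possibly $G$, and let $b\in R(L)$ be decent. Let $\ell\subset V\otimes L$ be a subisocrystal of rank one. The $R$-submodule generated by $\ell$ is $V_0\otimes L$ for an $F$-subspace $V_0\subset V$. If $y\in G(\bar F((t)))$, and $g\in R(O)$ has Weil-generic reduction, then for the lattice $gyG(O)$,*
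$$t_H(\ell)=\min\{{\rm val}_t(y^{-1}e')\ ;\ e'\in V_0\}.$$
*With $y=ht^{-\xi}$ and $h\in G(\bar F)$, the same formula computes $t_H(\ell)$ for the filtration $\bar gh\,{\rm Fil}_\xi$.*

**Proof.** The submodule is stable under $b\sigma$ and under $b$. It is therefore stable under $\sigma$, and so defined over $F$.

By (E), $\ell$ has a generator $e$ defined over $\bar F$. Expanding $y^{-1}$ gives $y^{-1}g^{-1}e=\sum_nt^nf_n(g)$, where the $f_n:R\to V$ are morphisms over $\bar F$. The first $n$ with $f_n\ne0$ is the stated minimum. For this $n$ we have $f_n(\bar g)\neq0$, by genericity. For the filtration, make the same computation in $C((t))$. ∎

**Lemma 2.3.** *Let $c\in G(L)$ be decent, let $\zeta\in\Lambda$ be dominant, and suppose that $\nu_c\le\bar\zeta$ in $G_{\rm ad}$. If $g\in G(\bar L)$ is Weil-generic, then $\mathcal E_c[gt^{-\zeta}]$ is semistable. In particular, a semistable $G$-bundle has semistable modifications of every type at every closed point.*

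**Proof.** This is Theorem 3 of [FR] combined with (D). We recall the argument, as we need its equality case. For a representation $V$ of $G_{\rm ad}$, Lemma 2.2 gives
$$t_H(\ell)=\min\nolimits_{V_0}(\zeta)\le\min\nolimits_{V_0}(\bar\zeta)\le\min\nolimits_{V_0}(\nu_c)\le t_N(\ell).\tag{2.2}$$
The first inequality holds because the set of weights of $V_0$ is $\Gamma$-stable. So $g\,{\rm Fil}_\zeta$ is weakly admissible on the adjoint representation. By (D), the adjoint bundle is trivial. ∎

**Lemma 2.4.** *Let $b\in G(L)$ be basic and decent, and let $\lambda$ be subordinate to $b$. Let $Q$ be a standard parabolic subgroup with Levi subgroup $H$. Then $\mathcal E_b$ has a reduction to $Q$ whose $H$-quotient is semistable of class $\lambda\in\pi_1(H)_\Gamma$. If the contact set of $\lambda$ is empty, one can arrange that the fibre $z\in(G/Q)(C)$ of this reduction at $\infty$ is Weil-generic.*

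**Proof.** An index $H$ will denote the average under $W_H$. Note that $\chi_H$ is dominant if $\chi$ is.

Choose a dominant $\zeta\in\Lambda^\Gamma$ with centralizer $H$, so large that $\zeta+\bar\lambda_H$ is dominant. Let $c\in H(L)$ be basic and decent of class $\lambda+\zeta$. Then $\nu_c=\zeta+\bar\lambda_H$. For a dominant weight $\chi$ of $G_{\rm ad}$,
$$\langle\chi,\zeta-\nu_c\rangle=\Big\langle\chi_H,\sum c_\alpha\alpha^\vee\Big\rangle\ge0.\tag{2.3}$$
By Lemma 2.3, $\mathcal E=\mathcal E_c[gt^{-\zeta}]$ is semistable for Weil-generic $g\in G(\bar L)$. By (A), it is isomorphic to $\mathcal E_b$. We fix an isomorphism.

Since $g$ lies in the big cell, $gt^{-\zeta}G(O)=ut^{-\zeta}G(O)$ for an $\bar L$-point $u$ of the unipotent radical of $Q$. So $\mathcal E$ has a reduction to $Q$ whose $H$-quotient is the modification of the $H$-bundle $\mathcal E_c$ by the central element $t^{-\zeta}$. This quotient is semistable of class $\lambda$.

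Now suppose that all $c_\alpha>0$. Let $Y\subset G/Q$ be the smallest closed $\bar F$-subvariety containing $z$. Choose a finite extension $L'/L$ over which $g$ and $Y$ are defined. The group $\Gamma'={\rm Gal}(\bar L/L')$ acts on $X$, and the bundle $\mathcal E$ is equivariant, together with its reduction.

Comparison with the natural equivariant structure of $\mathcal E_b$ gives a homomorphism $\rho:\Gamma'\to{\rm Aut}(\mathcal E_b)=J_b(F)$ such that $\rho(\gamma)\gamma(z)=z$. By (E), $J_b(F)\subset G(\bar F)$. Taking closures over $\bar F$, we see that $Y$ is stable under $\rho(\Gamma')$.

Let $G^\flat$ be the product of the simple factors of $G_{\rm ad}$ on which $\zeta\ne0$, and let $J^\flat$ be the corresponding quotient of $J_b$. Since $G^\flat$ acts transitively on $G/Q$, it suffices to show that $\rho(\Gamma')$ is Zariski dense in $J^\flat$.

The representations of $J^\flat$ are the $V'=(V\otimes L)^{b\sigma}=H^0(X,\mathcal E(V))$, where $V$ is a representation of $G^\flat$. By Chevalley's theorem, the closure of $\rho(\Gamma')$ is the stabilizer of a line in some $V'$. By (D), this line corresponds to a subisocrystal $\ell\subset(V\otimes L,c\sigma)$ for which equality holds throughout (2.2).

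A dominant weight $\chi\neq0$ of $G^\flat$ has $\langle\chi_H,\zeta\rangle=\langle\chi,\zeta\rangle>0$. Thus $\chi_H\neq0$, and (2.3) is strict. So equality in (2.2) forces $G^\flat$ to act trivially on $V_0$. The line is therefore fixed by $J^\flat$, which proves the density. ∎

**Lemma 2.5.** *Let $D$ be an isocrystal with slopes $<0$, equipped with a basis, and let $K_0\subset C$ be finitely generated over $\bar F$. Then $\mathcal E(D)$ has a global section whose value at $\infty$ is Weil-generic over $K_0$.*

**Proof.** Let $\Sigma\subset C^d$ be the $F$-vector space of values of global sections. For a linear form $f\ne0$ on $C^d$, the kernel of $f:\mathcal E(D)\to C$ has colength one in a bundle with positive slopes. Its quotient bundles therefore have degree $\ge0$, and its $H^1$ vanishes. Hence $f(\Sigma)=C$.

Choose $s\in\Sigma$ of maximal transcendence degree $r$ over $K_0$. The vectors $\partial s$, for $\partial\in{\rm Der}_{K_0}(C)$, span a space of dimension $r$, with a basis $\partial_1s,\dots,\partial_rs$. Suppose that $r<d$, and let $f\ne0$ vanish on this space. Choose $s'\in\Sigma$ with $f(s')$ transcendental over $K_0(s,f)$. There is a derivation $\partial_0$ killing $K_0(s,f)$ with $f(\partial_0s')\ne0$.

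Then $\partial_0s',\partial_1s,\dots,\partial_rs$ are linearly independent. So are the vectors $\partial_j(s+as')$, $0\le j\le r$, for all but finitely many $a\in F$. This contradicts the maximality of $r$. ∎

Let $w\in W^\Gamma$ be minimal in its double coset, and represent it in $G(F)$. Put
$$P=MB^-=MN,\qquad M''=wM'w^{-1},\qquad P'=wM'B^-w^{-1}=M''N'.$$
The parabolic subgroups $Q=(P\cap P')N\supset B^-$ and $Q'=(P\cap P')N'\supset wB^-w^{-1}$ have the common Levi subgroup $H$. We have
$$Q\cap M=H\ltimes(M\cap N'),\qquad Q'\cap M''=H\ltimes(M''\cap N).$$
For $\beta\in{\rm Inv}(w)$, (1.1) shows that $\beta$ is a root of $N'$ and $-\beta$ is a root of $N$.

**Lemma 2.6.** *Let a datum be given. Let $\mathcal M$ be an $M$-bundle with a reduction to $Q\cap M$ whose $H$-quotient $\mathcal H$ is semistable of class $\lambda-\eta$. Then $\mathcal E_{b'}$ has a reduction to $P$ with $M$-quotient $\mathcal M$.*

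**Proof.** Write $w\lambda'-\lambda+\eta=\beta_1^\vee+\dots+\beta_r^\vee$ with $\beta_j\in{\rm Inv}(w)$. Choose distinct closed points $y,y',y_1,\dots,y_r$, and trivialize $\mathcal H$ at them. Let $t_j$ be a uniformizer at $y_j$. We make three choices.

- By (B), $\mathcal M\simeq(\mathcal H\times^HM)[u]$ for some $u\in(M\cap N')(K_y)$.
- By Lemma 2.3, we can choose $h_j\in H(O_{y_j})$ successively so that modifying $\mathcal H$ by the $h_jt_j^{\beta_j^\vee}$ gives a semistable $H$-bundle $\mathcal H'$. Its class is $w\lambda'$.
- Apply Lemma 2.4 to $M'$ and $\lambda'$, conjugate by $w$, and use (B). This gives $u'\in(M''\cap N)(K_{y'})$ such that $(\mathcal H'\times^HM'')[u']$ is semistable.

Let $\mathcal E$ be obtained from $\mathcal H\times^HG$ by modifying by $u$ at $y$, by $u'$ at $y'$, and by $h_ju_{-\beta_j}(t_j^{-1})$ at each $y_j$.

All these elements lie in $P$, and their images in $M$ are $u$, $1$ and $h_j$. So $\mathcal E$ has a reduction to $P$ with quotient $\mathcal M$.

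By (2.1), we may equally use $h_ju_{\beta_j}(\pm t_j)t_j^{\beta_j^\vee}$ at $y_j$. Now all the elements lie in $P'$, and their images in $M''$ are $1$, $u'$ and $h_jt_j^{\beta_j^\vee}$. So $\mathcal E$ has a reduction to $P'$ with semistable quotient of class $w\lambda'$. By (A) and (C), $\mathcal E\simeq\mathcal E_{b'}$. ∎

Consider a datum whose contact set is disjoint from $\Delta_H$. Let $P_0=M_0N_0$ be the standard parabolic subgroup for which $\Delta_{M_0}$ is the complement of the contact set. Then $Q\subset P_0\subset P$. The basic class $\lambda\in\pi_1(M_0)_\Gamma$ has Newton point $\nu$ and maps to $\kappa_M(b)$. After $\sigma$-conjugation, we may therefore assume that $b$ is a decent element of $M_0(L)$ in this class.

**Proposition 2.7.** *In this situation, let $x_0$ be a lattice of type $\mu$ over $\bar F[[t]]$ with $\eta(x_0)=\eta$. There exists $g\in P_0(O)$, with Weil-generic reduction, such that $\mathcal E_b[gx_0]\simeq\mathcal E_{b'}$.*

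**Proof.** Represent $x_0$ by $p_0\in Q(\bar F((t)))$. We may assume that the image of $p_0$ in $H$ is $h_0t^{-\zeta}$, where $h_0\in H(\bar F[[t]])$ and $\zeta$ is $H$-dominant. Then $\zeta=\eta$ in $\pi_1(H)$.

*First step.* Apply Lemma 2.4 to $M_0$. We get a reduction of $\mathcal E_b$ to $Q\cap M_0$ with Weil-generic fibre. Identify its $H$-quotient with $\mathcal E_c$, where $c\in H(L)$ is basic and decent of class $\lambda$. Lift the canonical trivialization of $\mathcal E_c$ at $\infty$ to a section $m_0\in M_0(O)$ of the reduction.

*Second step.* Choose $q\in(Q\cap M)(\bar L)$ Weil-generic over $\bar F(\bar m_0)$, and let $q_H$ be its image in $H$. Put $m=m_0qh_0^{-1}$. The image of $\bar m$ in
$$(P_0\cap M)/(Q\cap M)=M_0/(Q\cap M_0)$$
is generic, and $\bar m$ is generic in its fibre. So $\bar m$ is Weil-generic in $P_0\cap M$.

The $P$-bundle $\mathcal E_b[mp_0]$ has a reduction to $Q$ with $H$-quotient $\mathcal E_c[q_Ht^{-\zeta}]$. By Lemma 2.3, this quotient is semistable of class $\lambda-\eta$. By Lemma 2.6, $\mathcal E_{b'}$ has a reduction to $P$ with the same $M$-quotient as $\mathcal E_b[mp_0]$. So (B) gives $n\in N(K)$ with
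$$\mathcal E_{b'}\simeq\mathcal E_b[nmp_0].$$

*Third step.* By (C), the $P$-bundle $\mathcal E_b[n]$ is split. Hence there is an $N$-valued automorphism $\gamma$ of $\mathcal E_b$ over $X\smallsetminus\{\infty\}$ with $\gamma n\in N(O)$. Replacing $n$ by $\gamma n$ does not change the class of $\mathcal E_b[nmp_0]$. So we may assume that $n\in N(O)$.

*Fourth step.* Apply Lemma 2.5 to the isocrystal $({\rm Lie}\,N\otimes L,b\sigma)$ and exponentiate. We get a global $N$-valued automorphism $a$ of $\mathcal E_b$ whose value $\bar a\in N(C)$ is Weil-generic over $\bar F(\bar n,\bar m)$. Since $P_0=N\rtimes(P_0\cap M)$, the element $g=anm$ has the required properties. ∎

**Proof of Theorem 3: sufficiency.** By Lemma 1.1, we may assume that the contact set is disjoint from $\Delta_H$. By Lemma 2.1, there is a lattice $x_0$ of type $\mu$ over $\bar F[[t]]$ with $\eta(x_0)=\eta$ and $\xi(x_0)\succeq\xi$. Replacing $\xi$ by $\xi(x_0)$ preserves (0.5). Let $x=gx_0$, with $g$ as in Proposition 2.7.

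We check (0.2) in both cases at once. For the lattice, put $\theta=\eta$ and let $y\in U^-(\bar F((t)))t^{-\theta}$ represent $x_0$. For the filtration, put $\theta=\xi$ and $y=ht^{-\theta}$, where $h\in U^-(\bar F)$ and $h\,{\rm Fil}_\xi$ is the Hodge filtration of $x_0$.

Given $(V,\ell)$, let $V_0$ be as in Lemma 2.2 for $R=P_0$. The space $V_1=V_0^{N_0}$ is a non-zero representation of $M_0$ over $F$. Let $\chi$ be the average of its weights, counted with multiplicity. The determinant of $y^{-1}$ on $V_1$ has valuation $\dim V_1\cdot\langle\chi,\theta\rangle$. So Lemma 2.2 gives
$$t_H(\ell)\le\langle\chi,\theta\rangle .$$
The line $\ell$ has $\nu$-weight $t_N(\ell)$, and $P_0\subset P$ does not raise $\nu$-weights. Hence
$$t_N(\ell)\ge\langle\chi,\nu\rangle .$$

The lowest weight vectors of $V_1$ are fixed by $U^-$, so their weights are antidominant for $G$. The same then holds for their averages under $W_{M_0}$, and hence for $\chi$. Moreover, $\chi$ is invariant under $\Gamma$ and $W_{M_0}$. Thus, up to a rational multiple of an $F$-character of $G$, the weight $-\chi$ is a non-negative combination of the $\omega_\alpha$ with $\alpha$ in the contact set. The hypothesis now gives
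$$t_N(\ell)-t_H(\ell)\ge\langle\chi,\nu-\theta\rangle\ge\langle\chi,v\rangle\ge\min\nolimits_V(v).$$

**Proof of Theorem 3: necessity.** Let $\mathcal E=\mathcal E_b$ and $\mathcal E'=\mathcal E_b[x]\simeq\mathcal E_{b'}$. These bundles have reductions to $MB^-$ and $M'B^-$, whose Levi quotients have classes $\kappa_M(b)$ and $\kappa_{M'}(b')$.

On the common generic fibre, the relative position of the two reductions is a double coset in $W$. It is $\Gamma$-stable, because $F$ is algebraically closed in the function field of $X$. Its minimal element $w$ therefore lies in $W^\Gamma$, and the generic fibre is reduced to $P\cap P'$. By properness, the resulting reductions to $Q$ and $Q'$ extend to both bundles over $X$. Write $\kappa_Q,\kappa_{Q'}\in\pi_1(H)_\Gamma$ for the classes of their $H$-quotients.

Let $q\in G(O)$ be a section of the $Q$-reduction of $\mathcal E$ at $\infty$. Put $\xi=\xi(q^{-1}x)$ and $\eta=\eta(q^{-1}x)$. Then $\eta\in\Omega(\xi)$ by Lemma 2.1, and (A) gives
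$$\kappa_Q(\mathcal E')=\kappa_Q(\mathcal E)-\eta.\tag{2.4}$$

The two $H$-quotients attached to $\mathcal E'$ have the same generic fibre. Over each $K_y$, the $(P\cap P')$-torsor is trivial, since its $H$-quotient extends to $O_y$ and the kernel of $P\cap P'\to H$ is unipotent. In such a trivialization, $\mathcal E'$ is given by a coset $x_y\in G(K_y)/G(O_y)$. The two $H$-quotients differ at $y$ by a modification of class $\eta(x_y)-\eta_w(x_y)$. Summing over $y$ and using Lemma 2.1, we obtain
$$\kappa_{Q'}(\mathcal E')=\kappa_Q(\mathcal E')+\delta,\qquad\delta\in\sum_{\beta\in{\rm Inv}(w)}\mathbf N\beta^\vee.\tag{2.5}$$

Lift $\kappa_Q(\mathcal E)$ to $\lambda\in\Lambda_\Gamma$, and define $\lambda'$ by $w\lambda'=\lambda-\eta+\delta$. Then (0.4) holds, and $\lambda$ lifts $\kappa_M(b)$. By (2.4) and (2.5), $w\lambda'$ lifts $\kappa_{Q'}(\mathcal E')$, so $\lambda'$ lifts $\kappa_{M'}(b')$.

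Let $\alpha\notin\Delta_H$. Choose an absolutely irreducible representation $V$ over $F$ whose lowest weight $\chi$ is a negative multiple of $\omega_\alpha$ on the coroots. For $GL_d$, take an exterior power of the standard representation. The lowest weight line is $Q$-stable. It defines a line subbundle $\mathcal L\subset\mathcal E(V)$ of degree $-\langle\chi,\lambda\rangle$.

The maximal slope of $\mathcal E(V)$ is $-\langle\chi,\nu\rangle$, so $c_\alpha\ge0$. The same argument for $\mathcal E'$ and $w^{-1}Q'w$ gives the sign conditions on $\lambda'$ outside $w^{-1}\Delta_H$.

Suppose that $c_\alpha=0$. Then $\mathcal L$ has maximal slope, so $\mathcal L=\mathcal E(\ell)$ for a subisocrystal $\ell$ with $t_N(\ell)=\langle\chi,\nu\rangle$. The module $q^{-1}(\ell\otimes O)$ is spanned by the lowest weight vector, which is fixed by $U^-$. Therefore $t_H(\ell)$ equals $\langle\chi,\xi\rangle$ for the Hodge filtration, and $\langle\chi,\eta\rangle$ for the lattice. Since $\min_V(v)=\langle\chi,v\rangle$, condition (0.2) for $\ell$ is the required inequality at $\alpha$. Lemma 1.1 completes the proof. ∎

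## 3 – Further remarks

a) The criterion is a finite one. Indeed, (0.4) can be written
$$w\nu'-\nu+\bar\eta=\bar\delta+w(\nu'-\bar\lambda')-(\nu-\bar\lambda).$$
For an invariant scalar product, every coroot occurring on the right pairs positively with $\nu-w\nu'$ when taken with its sign, except for the coroots of $H$, which pair to zero. So there are finitely many data modulo the coroots of $H$. By Lemma 1.1, only these classes matter.

b) The following examples show how the non-basic case differs from the basic one. In each of them the slopes of $D$ are distinct, so $\lambda=\nu$.

Let $\nu=(a,-a)$, $\mu=(m,-m)$ and $\nu'=(c,-c)$, with integers $0<a\le m$ and $c\ge0$. Every $c\le m+a$ arises from some lattice: take $w=1$ and $v$ large. The weakly admissible lattices give exactly the $c\le m-a$.

Let $\nu=(4,3,0)$ and $\mu=(6,1,0)$. With $\xi=\eta=\mu$ we have $\lambda-\eta=(-2,2,0)$. So $\nu'=(2,0,-2)$ arises from a weakly admissible filtration, although $\nu+\nu'^*\not\le\mu$. The smaller vector $(1,1,-2)$ does not arise. Indeed, the line of slope $0$ in $D$ would generate a saturated subbundle $\mathcal O\subset\mathcal O(2)\oplus\mathcal O(-1)^2$, and there is none. Thus the set of bundles obtained is not stable under generization, whereas it is for basic $b$.

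Let $\nu=\nu'=(2,0,-2)$ and $\mu=(3,1,-4)$. The choice $\eta=(2,2,-4)$ shows that $\mathcal E(D')$ arises from a weakly admissible lattice. For a weakly admissible filtration, (iii) forces $\xi=\eta=\mu$, so $\lambda-\eta=(-1,-1,2)$. Then (ii) gives $\lambda'_3\ge-1$, which is false. So none of these lattices has a weakly admissible Hodge filtration.

c) Fontaine and Rapoport ask in [FR], §3 c), for the Harder–Narasimhan vectors which occur in the flag variety, and in particular for the minimal ones. For $GL_d$ this was treated by Orlik [O]. As $v$ varies, Theorem 3 determines the minimal ones on each Newton stratum. It does not determine all the Harder–Narasimhan vectors which occur on a given stratum, and I have not solved that problem.

d) Theorem 3 remains true when $C$ is replaced by a larger complete algebraically closed field. The proof of necessity is unchanged, and sufficiency follows by base change.

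For $v=0$, the case of an arbitrary connected reductive group reduces to the one treated here. Assume the necessary conditions that $\kappa(b)-\kappa(b')=\mu^\natural$ and that $\nu-\bar\mu$ lies in the span of the coroots. The question then depends only on $G_{\rm ad}$. Twisting by a basic element identifies $G_{\rm ad}$-bundles and their modifications with those for the quasi-split form ([V], §3.2). It also identifies the isocrystals attached to representations.

e) Theorem 1 holds unchanged for a $(\varphi,N)$-module $D$, where weak admissibility is tested on $N$-stable subisocrystals and the bundle is formed from the underlying isocrystal. Sufficiency is clear. The proof of necessity uses only subisocrystals $D_1$ which carry the $\dim D_1$ smallest slopes of $D$. These are $N$-stable, because $N$ lowers slopes.
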